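\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Bs}{\mathrm{Bs}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tG}{\widetilde{\Gamma}}

\title{On Gorenstein $3$-folds on the Noether line:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Chen and Y.~Hu described the Gorenstein terminal $3$-folds with ample canonical divisor, $K_X^3=\frac43p_g(X)-\frac{10}3$ and $p_g(X)\ge7$. We give a short proof of their description, which needs neither local factoriality nor any earlier Noether-type inequality. Its main point is that two canonical forms define a twisted vector field along a base curve of $|K_X|$. One inequality in the original statement is contradicted by examples of Coughlan and Pignatelli, and we prove the sharp inequality in its place.
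\end{abstract}

\section{Introduction}

All varieties are defined over $\CC$, and all $3$-folds are projective.

A minimal surface of general type satisfies Noether's inequality $K^2\ge2p_g-4$, and the case of equality is described in \cite{horikawa}. In dimension three the corresponding inequality is $K_X^3\ge\frac43p_g(X)-\frac{10}3$. After the work in \cite{kobayashi}, \cite{mchen1}, \cite{mchen2} and \cite{CCZ}, it was established for Gorenstein minimal $3$-folds in \cite{chenchen}, and in general in \cite{CCJ} and \cite{CHJ}. Y.~Chen and Y.~Hu \cite{CH} treated the case of equality when $X$ is Gorenstein and terminal, $K_X$ is ample and $p_g(X)\ge7$. The purpose of this article is to give a simpler proof of their three theorems.

We begin with the examples. Let $\Sigma_e$ be the Hirzebruch surface with fiber $l$ and with section $s$, $s^2=-e$. Call a pair of integers $(e,a)$ \emph{admissible} if
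\begin{equation}\label{eq:admissible}
e\ge0,\qquad 2a-e\ge3,\qquad 10a\ge9e.
\end{equation}
The pairs listed in \cite{CH} are exactly the admissible pairs with $a\ge e$.

\begin{thm}[{cf.~\cite[Theorem~1.1]{CH}, \cite[Section~1]{CP}}]\label{thm:example}
For each admissible pair $(e,a)$ there is a Gorenstein terminal $3$-fold $X$ with $K_X$ ample,
\[K_X^3=8a-4e-6,\qquad p_g(X)=6a-3e-2,\]
whose canonical image is $\Sigma_e$ embedded by $|s+(3a-e-2)l|$. If $a\ge e$ or $10a=9e$, then $X$ can be chosen smooth.
\end{thm}

The next theorem describes the canonical map and carries most of the difficulty.

\begin{thm}[{\cite[Theorem~1.2]{CH}}]\label{thm:baselocus}
Suppose that $X$ is a Gorenstein terminal $3$-fold, $K_X$ is ample, $K_X^3=\frac43p_g(X)-\frac{10}3$ and $p_g(X)\ge7$.
\begin{enumerate}[\upshape (a)]
\item The base scheme of $|K_X|$ is a smooth rational curve $\Gamma$, and $X$ is smooth along $\Gamma$.
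\item If $\pi\colon Y\to X$ is the blowup of $\Gamma$, with exceptional divisor $E_0$, then $|\pi^*K_X-E_0|$ is free and defines a fibration $\phi\colon Y\to\Sigma$ onto a surface $\Sigma\subset\PP^{p_g(X)-1}$ of degree $p_g(X)-2$.
\item A general fiber $C$ of $\phi$ has genus $2$, and $\pi^*K_X\cdot C=1$.
\item The morphism $\phi$ maps $E_0$ birationally onto $\Sigma$.
\end{enumerate}
\end{thm}

From it we deduce that the construction behind Theorem~\ref{thm:example} gives every such $X$.

\begin{thm}[{cf.~\cite[Theorem~1.3]{CH}}]\label{thm:classification}
In the situation of Theorem~\ref{thm:baselocus} there is an admissible pair $(e,a)$ with the following properties, where $L=s+al$.
\begin{enumerate}[\upshape (a)]
\item $\Sigma\cong\Sigma_e$ and $K_X^3=8a-4e-6$.
\item The morphism $\phi$ is flat, its fibers are integral, and $E_0$ is a section.
\item $\phi_*\O_Y(2E_0)\cong\O_\Sigma\oplus\O_\Sigma(-2L)$ and $\phi_*\omega_{Y/\Sigma}\cong\O_\Sigma(3L)\oplus\O_\Sigma(L)$.
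\item Let $\tau\colon P=\PP(\O_\Sigma\oplus\O_\Sigma(-2L))\to\Sigma$ be the projection, and $E$ the section given by the quotient $\O_\Sigma(-2L)$. Then $\phi=\tau\circ\psi$ for a finite double cover $\psi\colon Y\to P$ with branch divisor $E+T$, where $T\in|5E+10\tau^*L|$ is disjoint from $E$.
\end{enumerate}
In particular $X$ is one of the $3$-folds of Proposition~\ref{prop:contraction}. If $X$ is smooth, then $T$ is smooth, and $a\ge e$ or $10a=9e$.
\end{thm}

This differs from \cite[Theorem~1.3]{CH} in two respects. First, $X$ need not be locally factorial. Second, it is asserted there that $a\ge e$, and hence that the examples with $a\ge e$ exhaust the smooth $3$-folds. \emph{That assertion is false}: Coughlan and Pignatelli \cite{CP} found smooth examples with $10a=9e$ (see Remark~\ref{rem:counterexample}). By Theorem~\ref{thm:example}, the ranges given above are exact. Every other assertion of the three theorems of \cite{CH} is proved here as stated there.

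Classifications without the Gorenstein hypothesis were later obtained by Hu and Zhang \cite{HZ} for $p_g\ge11$, and by Coughlan, Hu, Pignatelli and Zhang \cite{CHPZ} for $p_g\ge5$. Their results are more general than the statements above, so our contribution is the proof.

As in the earlier proofs, which go back to \cite{kobayashi} and \cite{mchen1}, the central inequality is $\deg\Sigma\le3K_X\cdot\Gamma+2$. In \cite{CH} it is obtained by comparing discrepancies and multiplicities along a tower of blowups, built on the explicit resolution of terminal singularities used in \cite{chenchen}. Further arguments then show that the tower reduces to one blowup. The proofs in \cite{HZ} and \cite{CHPZ} pass to a fibration in surfaces with $K^2=1$ and $p_g=2$. They use the minimal model program and a restriction inequality from \cite{CCJ}, followed by Reid's Riemann--Roch formula or Horikawa's theory of genus $2$ fibrations. All of them need separate estimates when $|K_X|$ is composed with a pencil.

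We work on $\Gamma$ itself. Two canonical forms define a twisted vector field along $\Gamma$, and this field has no poles on the normalization. That gives the inequality. In the case of equality these fields have no common zero, which shows at once that $\Gamma$ is smooth, that $X$ is smooth along $\Gamma$, and that the base scheme is reduced there (Proposition~\ref{prop:field}). The absence of poles is the one-dimensional case of a theorem of Seidenberg \cite{seidenberg}, and we include the few lines that prove it. (Twisted vector fields of another origin, namely global $2$-forms, are applied to volume bounds in \cite{BDY}.) Pencils are excluded by adjunction on a single fixed component (Lemma~\ref{lem:surface}).

The construction in Section~2 is that of \cite{kobayashi} and \cite{CH}, and the degree count in Lemma~\ref{lem:range} is taken from \cite{CP}. In Section~4 we follow \cite{CH} in passing from flatness to a double cover, but no semipositivity theorem is used. The model $Y'$ there plays the role of the blown-up relative canonical model in \cite{HZ}.

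The only fact about terminal singularities that we need is Reid's theorem \cite[Corollary~5.38]{KM}: the Gorenstein terminal $3$-fold singularities are the isolated compound Du Val singularities. In particular they are isolated hypersurface singularities.

\section{Examples}

Fix integers $e\ge0$ and $a$. On $\Sigma_e$ put
\[L=s+al,\qquad A=K_{\Sigma_e}+3L=s+(3a-e-2)l.\]
If $(e,a)$ is admissible, then $8(3a-2e)=7(2a-e)+(10a-9e)\ge21$. Hence
\begin{equation}\label{eq:ample}
A\cdot s=3a-2e-2\ge1\quad\text{for admissible $(e,a)$},
\end{equation}
and $A$ is then very ample.

Let $\tau\colon P=\PP(\O\oplus\O(-2L))\to\Sigma_e$, and let $E$ be the section given by the quotient $\O(-2L)$. Then
\[\O_P(E)=\O_P(1),\qquad E|_E=-2L,\qquad K_P=-2E+\tau^*(K_{\Sigma_e}-2L).\]
The complement $P\setminus E$ is the total space of $\O(2L)$, with fiber coordinate $y$. The divisors $T\in|5E+10\tau^*L|$ disjoint from $E$ are those defined by monic quintics in $y$. For such a $T$, let $\psi\colon Y\to P$ be the double cover branched along $E+T$. It is Gorenstein, it is smooth along $E_0:=\psi^{-1}(E)\cong\Sigma_e$, and over $P\setminus E$ it has the equation
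\begin{equation}\label{eq:weierstrass}
z^2=y^5+c_1y^4+\dots+c_5,\qquad c_i\in H^0(\Sigma_e,2iL).
\end{equation}

\begin{lem}[{cf.~\cite[Proposition~1.6]{CP}}]\label{lem:range}
With this notation, the following hold.
\begin{enumerate}[\upshape (a)]
\item If $Y$ has isolated singularities, then $10a\ge9e$. If $Y$ is smooth, then $a\ge e$ or $10a=9e$.
\item If $10a\ge9e$, then $Y$ is terminal for a suitable $T$. If $a\ge e$ or $10a=9e$, then $Y$ is smooth for a suitable $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $a\ge e$. Then (a) is trivial. For (b), since $|10L|$ is free, we may take $c_1=\dots=c_4=0$ and $c_5$ with smooth zero divisor.

Suppose $a<e$. Then $L\cdot s<0$, so $c_i=\sigma c_i'$ for all $i$, where $\sigma$ is the equation of $s$. The curve $\sigma=y=z=0$ lies on $Y$, and $Y$ is singular at a point of it exactly when $c_5'$ vanishes there. Now $c_5'|_s$ is a section of a line bundle of degree $(10L-s)\cdot s=10a-9e$. This proves (a).

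If moreover $10a\ge9e$, then $|10L-s|=|9s+10al|$ is free. Take $c_1=\dots=c_4=0$, and $c_5'$ with smooth zero divisor transversal to $s$. Then $Y$ has exactly $10a-9e$ singular points. Each has the form $z^2=y^5+uv$ and is terminal.
\end{proof}

\begin{prop}\label{prop:contraction}
Let $(e,a)$ be admissible and let $Y$ be terminal. Then $Y$ is the blowup of a Gorenstein terminal $3$-fold $X$ along a smooth rational curve in its smooth locus, with exceptional divisor $E_0$. The divisor $K_X$ is ample, and the invariants and the canonical image of $X$ are as in Theorem~\ref{thm:example}.
\end{prop}

\begin{proof}
Put $M=\psi^*\tau^*A$ and $H=M+E_0$. Since $\psi^*E=2E_0$, we have
\[K_Y=\psi^*(E+\tau^*A)=H+E_0,\qquad E_0|_{E_0}=-L,\qquad H|_{E_0}=A-L=(2a-e-2)l.\]
The bundle $\tau_*\O_P(E+2\tau^*A)=\O(2A)\oplus\O(2A-2L)$ is globally generated, so $2H=\psi^*(E+2\tau^*A)$ is free. A curve not contained in $E_0$ has positive $H$-degree, since either it has positive $M$-degree, or it covers a fiber of $\tau$ and meets $E_0$. So the Stein factorization $\pi\colon Y\to X$ of the map defined by $|2H|$ contracts exactly the fibers $l$ of $E_0$.

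We use the Fujiki--Nakano criterion \cite{FN}: if a divisor in a complex manifold is a $\PP^1$-bundle and has degree $-1$ on its fibers, then contracting these fibers gives a manifold, and the contraction is the blowup of the base of the bundle. As $E_0\cdot l=-1$, this gives the first assertion. It follows that $\pi^*K_X=H$, so $K_X$ is ample, and
\[K_X^3=HM^2+HME_0+H^2E_0=A^2+(2a-e-2)+0=8a-4e-6.\]
Finally, since $p_g(P)=0$ and $(A-2L)\cdot l<0$,
\[H^0(K_Y)=H^0(P,E+\tau^*A)=H^0(A)\oplus H^0(A-2L)=H^0(A).\]
This gives the canonical image, and $p_g(X)=6a-3e-2$.
\end{proof}

Theorem~\ref{thm:example} follows from Lemma~\ref{lem:range}~(b) and Proposition~\ref{prop:contraction}.

\begin{rem}\label{rem:counterexample}
The pair $(e,a)=(10,9)$ gives a smooth $X$ with $K_X$ ample, $K_X^3=26$, $p_g(X)=22$ and canonical image $\Sigma_{10}$. It is of the type $X(8;7)$ of \cite{CP}. Since the canonical image and $K_X^3$ determine $(e,a)$, it contradicts the inequality $a\ge e$ in \cite[Theorem~1.3]{CH}. The proof of that inequality, in \cite[Proposition~4.6]{CH}, treats $\phi_*\omega_{Y/\Sigma}$ as nef. Over a surface this sheaf is in general only weakly positive. In the example its quotient $\O(L)$ has degree $-1$ on $s$, a curve over which all fibers are singular.

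Assuming local factoriality would not shrink the range \eqref{eq:admissible}. Indeed, an isolated singularity $uv=g(y,z)$ with $g$ analytically irreducible is factorial \cite[2.2.7]{kollar}, and this applies to the singular points in the proof of Lemma~\ref{lem:range}.
\end{rem}

\section{The base locus of the canonical system}

In this section $X$ satisfies the hypotheses of Theorem~\ref{thm:baselocus}.

\subsection{Setting}

Write $K=K_X$, $W=H^0(X,\omega_X)$ and $p=p_g(X)$. Since $p>4$, the Noether equality gives
\begin{equation}\label{eq:small}
K^3<2p-6.
\end{equation}
Let $\bb$ be the base ideal of $|K|$ and $Z$ the fixed divisor. Take any resolution $\mu\colon X'\to X$ such that $\bb\O_{X'}=\O_{X'}(-Z')$ is invertible. Put $H=\mu^*K$. The system $|M'|=|H-Z'|$ is free and defines a morphism $f\colon X'\to\Sigma$ onto the canonical image $\Sigma\subset\PP^{p-1}$. As $H$ and $M'$ are nef,
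\begin{equation}\label{eq:nef}
K^3\ge H\cdot M'^2\ge M'^3.
\end{equation}

Because $X$ is smooth outside a finite set, any two Weil divisors $D,D'$ intersect in a well-defined class of $1$-cycles. Thus $K\cdot D\cdot D'$ is an integer, which is nonnegative if $D$ and $D'$ are effective without common component. For $m\gg0$ a general $R\in|mK|$ is a smooth surface in the smooth locus of $X$, and $mK\cdot D\cdot D'=D|_R\cdot D'|_R$. In particular this number depends only on the algebraic equivalence classes of $D$ and $D'$.

\subsection{The canonical image and the base curve}

\begin{lem}\label{lem:surface}
The canonical image $\Sigma$ is a surface.
\end{lem}

\begin{proof}
Suppose $\dim\Sigma=3$ (cf.~\cite{kobayashi}). Two general members of $|M'|$ meet in a smooth irreducible curve $D$, and $h^0(M'|_D)\ge p-2$. The divisor $M'|_D$ is special, because $K_D=(K_{X'}+2M')|_D$. Clifford's theorem gives $M'^3\ge2p-6$, contrary to \eqref{eq:small} and \eqref{eq:nef}.

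Suppose $\dim\Sigma=1$. A general member of $|K|$ has the form
\[S=F_1+\dots+F_b+Z,\qquad b\ge\deg\Sigma\ge p-1,\]
where the $F_i$ are the images of general fibers of the Stein factorization of $f$. Let $F$ be the image of one more such fiber. From $bK^2\cdot F\le K^3<2b$ we get
\[1=K^2\cdot F=b\,K\cdot F_1\cdot F+K\cdot Z\cdot F.\]
Hence $K\cdot Z\cdot F=1$, and $Z$ has a component $Z_0$ of multiplicity one with $K\cdot Z_0\cdot F=1$. Put $\delta=K^2\cdot Z_0$. Then
\[K\cdot Z_0^2=\delta-K\cdot Z_0\cdot(S-Z_0)\le\delta-b.\]

Let $V\to Z_0$ be a resolution and $N$ the pullback of $K$ to $V$. It is nef and big, with $N^2=\delta$. A general $R\in|mK|$ pulls back to a smooth curve on $V$, which is the normalization of the integral curve $Z_0|_R$. Its genus is at most $p_a(Z_0|_R)$, so adjunction on $V$ and on $R$ gives
\[(K_V+mN)\cdot mN\le mK\cdot\big((m+1)K+Z_0\big)\cdot Z_0.\]
Therefore $K_V\cdot N\le\delta+K\cdot Z_0^2\le2\delta-b$.

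On the other hand, $(K_V+N)\cdot N\ge-2$. This is clear if $p_g(V)>0$. Otherwise $\chi(\O_V)\le1$, and Kawamata--Viehweg vanishing gives
\[0\le h^0(K_V+N)=\chi(\O_V)+\tfrac12(K_V+N)\cdot N.\]
We conclude that $3\delta\ge b-2$. Then $K^3\ge b+\delta\ge\frac13(4b-2)\ge\frac43p-2$, a contradiction.
\end{proof}

Put $n=\deg\Sigma$, so that $n\ge p-2$.

\begin{lem}\label{lem:curve}
There is an integral curve $\Gamma\subset\Bs|K|$, with ideal sheaf $\I$ and normalization $\nu\colon\tG\to\Gamma$, such that the following hold.
\begin{enumerate}[\upshape (a)]
\item A general fiber $C$ of $f$ is irreducible, $H\cdot C=1$, and $\mu(C)\cap\Bs|K|\subset\Gamma$.
\item At the generic point of $\Gamma$ we have $\bb=\I$.
\item Let $\Q$ be the $\O_{\tG}$-module generated by $W$ in the generic stalk of $\I/\I^2\otimes\omega_X$. Then $\Q$ is a vector bundle of rank $2$, and the morphism $\PP(\Q)\to\PP^{p-1}$ defined by $W$ is birational onto $\Sigma$. In particular $\deg\Q=n$.
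\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:small} and \eqref{eq:nef}, $nH\cdot C=H\cdot M'^2<2n$. Each component of $C$ has positive $H$-degree, so $C$ is irreducible and $Z'\cdot C=H\cdot C=1$. Thus exactly one component $G$ of $Z'$ dominates $\Sigma$, its multiplicity is one, and $G\to\Sigma$ is birational. Put $\Gamma=\mu(G)$. Then (a) holds, since $Z'$ has support $\mu^{-1}(\Bs|K|)$.

We show that $\Gamma$ is a curve. A $\mu$-exceptional divisor outside $Z'$ does not dominate $\Sigma$, because on it $f$ factors generically through its image in $X$. So if $\alpha$ is the coefficient of $G$ in the discrepancy divisor $K_{X'}-H$, then
\[2g(C)-2=K_{X'}\cdot C=1+\alpha.\]
Hence $\alpha\ne0$, and $G$ is exceptional.

Let $\mm$ be the maximal ideal of the local ring of $X$ at the generic point of $\Gamma$, and let $\eta$ generate $\omega_X$ there. Since $f(G)=\Sigma$ lies in no hyperplane, $\ord_G(\omega/\eta)=1$ for every nonzero $\omega\in W$. But $\ord_G\ge2$ on $\mm^2$. So $\omega\mapsto\omega/\eta$ embeds $W$ in $\mm/\mm^2$. Every closed point of $X$ has embedding dimension at most $4<p$. Therefore $\Gamma$ is a curve, and $\mm/\mm^2$ has dimension $2$ over $\CC(\Gamma)$.

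If $W$ spanned only a line over $\CC(\Gamma)$, every ratio $\omega/\omega'$ would restrict on $G$ to an element of $\CC(\Gamma)$. This is impossible, since $f(G)$ is a surface. Now (b) follows from Nakayama's lemma, and the torsion free sheaf $\Q$ has rank $2$.

Both $\mu$ and $f$ factor through the blowup of $\bb$. By (b), the part of this blowup over a dense open subset of $\Gamma$ is an open subset of $\PP(\Q)$. So the birational morphism $G\to\Sigma$ factors as $G\dashrightarrow\PP(\Q)\to\Sigma$, which proves (c).
\end{proof}

At a general point of $\Gamma$, both $X$ and $\Gamma$ are smooth. There we have the adjunction isomorphism
\[\textstyle\bigwedge^2(\I/\I^2)\cong\mathcal{H}om(\Omega^1_\Gamma,\omega_X|_\Gamma),\qquad u\wedge u'\longmapsto(dh\mapsto du\wedge du'\wedge dh).\]
It identifies the generic stalk of $\det\Q$ with that of the line bundle
\[\N=\omega_{\tG}^{-1}\otimes\nu^*\omega_X^{\otimes3}.\]
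The next proposition compares these two line bundles at every point, including possible singular points of $\Gamma$ and $X$.

\begin{prop}\label{prop:field}
Under this identification $\det\Q\subset\N$. Consequently
\begin{equation}\label{eq:key}
n\le3K\cdot\Gamma+2-2g(\tG).
\end{equation}
If equality holds in \eqref{eq:key}, then $\Gamma$ is smooth, $X$ is smooth along $\Gamma$, and $\bb=\I$ near $\Gamma$.
\end{prop}

\begin{proof}
Fix $q\in\tG$, put $x=\nu(q)$, and let $\eta$ generate $\omega_X$ at $x$. Choose elements $u\eta,u'\eta$ of $W$ which form a basis of $\Q$ at $q$. For $h\in\O_{X,x}$ define $J(h)$ by
\[du\wedge du'\wedge dh=J(h)\,\eta.\]
Near $x$, the function $J(h)$ is regular on the smooth locus of $X$, hence regular by normality. So $J$ is a derivation of $\O_{X,x}$. If $h\in\I_x$, then at a general point of $\Gamma$ the covectors $du,du',dh$ lie in the conormal plane, and so $J(h)\in\I_x$. Thus $J$ induces a derivation $\bar J$ of $\O_{\Gamma,x}$. By construction, $\bar J\otimes\eta^3$ is the rational section of $\N$ corresponding to the generator $u\eta\wedge u'\eta$ of $\det\Q$ at $q$. Write
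\[\bar J=\varepsilon\,t^{\rho}\,\frac{d}{dt},\]
where $t$ is a local parameter at $q$, $\varepsilon$ is a unit and $\rho\in\mathbb{Z}$. We must show $\rho\ge0$.

If $h\in\O_{\Gamma,x}$ has order $j\ne0$ at $q$, then $\bar Jh\in\O_{\Gamma,x}$ has order $j-(1-\rho)$. The orders of the nonzero elements of $\O_{\Gamma,x}$ are nonnegative, and they generate $\mathbb{Z}$ since the fraction field is $\CC(\tG)$. If $\rho<0$, some $h$ therefore has order not divisible by $1-\rho$. Applying $\bar J$ repeatedly to $h$, we never meet the order $0$, and we reach a negative order. This is absurd. So $\det\Q\subset\N$, and taking degrees gives \eqref{eq:key}.

If equality holds, then $\rho=0$ at every $q$. Starting from an element of positive order and applying $\bar J$ repeatedly, we now reach the order $0$. So $J(h)(x)\ne0$ for some $h\in\O_{X,x}$; that is, the vector field $J$ does not vanish at $x$. Its local flow consists of local analytic automorphisms of $X$ and moves $x$. Since the singular points of $X$ are isolated, $x$ is a smooth point. Finally $du\wedge du'\wedge dh\ne0$ at $x$, so $u=u'=0$ defines a smooth curve near $x$. This curve contains $\Gamma$, hence equals it near $x$. As $u,u'\in\bb_x$, we get $\bb_x=\I_x$.
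\end{proof}

\subsection{Proof of Theorem~\ref{thm:baselocus}}

Let $S_1,S_2\in|K|$ be general. The corresponding hyperplanes meet $\Sigma$ in $n$ common points. Let $C_1,\dots,C_n$ be the fibers of $f$ over them. The curves $\Gamma,\mu(C_1),\dots,\mu(C_n)$ are distinct, and none lies in $Z$ (for $\Gamma$, by Lemma~\ref{lem:curve}~(b)). So they all occur in the effective $1$-cycle $(S_1-Z)\cdot S_2$. By \eqref{eq:key},
\begin{align*}
K^3=K^2\cdot Z+K\cdot(S_1-Z)\cdot S_2&\ge K^2\cdot Z+n+K\cdot\Gamma\\
&\ge n+\frac{n-2}3\ \ge\ \frac43p-\frac{10}3.
\end{align*}
Equality holds throughout. As $K$ is ample, we obtain
\begin{equation}\label{eq:equalities}
Z=0,\qquad n=p-2,\qquad 3K\cdot\Gamma=n-2,\qquad g(\tG)=0,
\end{equation}
and $S_1\cap S_2$ contains no further curve. Being the intersection of two Cartier divisors, $S_1\cap S_2$ has no isolated points, so it equals $\Gamma\cup\bigcup\mu(C_i)$. Lemma~\ref{lem:curve}~(a) now shows that $\Bs|K|=\Gamma$ as a set. Since \eqref{eq:key} is an equality, Proposition~\ref{prop:field} gives (a).

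It follows that $Y$ is the blowup of $\bb$, so $M:=\pi^*K-E_0$ is free. Moreover $\Q=\I/\I^2\otimes\omega_X$ and $E_0=\PP(\Q)$, so (d) is Lemma~\ref{lem:curve}~(c). A general fiber $C$ of $\phi$ avoids the finite set $\mathrm{Sing}(Y)$ and is smooth. By Lemma~\ref{lem:curve}~(a) it is irreducible, with $E_0\cdot C=\pi^*K\cdot C=1$. Hence $K_Y\cdot C=2$, which is (c).

The bundle $\Q$ on $\Gamma\cong\PP^1$ is globally generated, so
\begin{equation}\label{eq:splitting}
\Q\cong\O(k)\oplus\O(k+e),\qquad k,e\ge0,\qquad 2k+e=n.
\end{equation}
Then $h^0(\Q)=n+2=p$, and the injection $W\to H^0(\Q)$ is bijective. Thus $E_0\cong\Sigma_e$, and $r:=\phi|_{E_0}\colon\Sigma_e\to\Sigma$ is defined by the complete system $|s+(k+e)l|$. If $k\ge1$, then $r$ is an isomorphism. If $k=0$, then $\Sigma$ is the cone over a rational normal curve, and $r$ contracts $s$ to the vertex. In both cases $\Sigma$ is normal, so all fibers of $\phi$ are connected. This proves (b).\qed

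\section{Classification}

We keep the notation of Section~3.3 and identify $E_0$ with $\Sigma_e$. Put $a=k+e-K\cdot\Gamma$, and define $L$ and $A$ as in Section~2. By \eqref{eq:equalities} and \eqref{eq:splitting},
\begin{equation}\label{eq:numbers}
k=3a-2e-2,\qquad 2a-e-2=K\cdot\Gamma\ge1,\qquad K^3=n+K\cdot\Gamma=8a-4e-6.
\end{equation}
In particular $M|_{E_0}=A$ and $E_0|_{E_0}=(K\cdot\Gamma)l-A=-L$.

The case $k=0$ will be excluded at the end. Until then we replace $Y$ by the normalization $Y'$ of the closure of the graph of $r^{-1}\circ\phi$ in $Y\times_\Sigma\Sigma_e$. Let $\beta\colon Y'\to Y$ and $\phi'\colon Y'\to\Sigma_e$ be the projections. If $k\ge1$, then $Y'=Y$.

\begin{lem}\label{lem:lift}
The morphism $\beta$ is an isomorphism near $E_0$, and $Y'$ is Gorenstein and terminal with $K_{Y'}=2E_0+\phi'^*A$. The Cartier divisor $E_0\subset Y'$ is a section of $\phi'$ and is $\phi'$-ample.
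\end{lem}

\begin{proof}
Let $B\subset Y$ be the closed set over which $\beta$ has fibers of positive dimension. By Zariski's main theorem, $\beta$ is an isomorphism over $Y\setminus B$. Suppose $B\ne\emptyset$. Then $k=0$ and $e=n\ge5$, the set $\phi(B)$ is the vertex, and each fiber over $B$ is a curve which $\phi'$ maps onto $s$.

Take general fibers $l_1,\dots,l_n$ of $\Sigma_e$, and let $D\in|M|$ be the member with $D|_{E_0}=s+l_1+\dots+l_n$. Then $D$ contains the $n$ surfaces $\beta(\phi'^{-1}(l_i))$. No two of them share a component, and each contains $B$. Since $Y$ is smooth along $E_0$ and $D|_{E_0}$ has multiplicity at most $2$ everywhere, $B\cap E_0=\emptyset$. A curve in $B$ would thus have degree zero on $M+E_0=\pi^*K$ without being contracted by $\pi$. So $B$ is finite.

Hence $\beta$ contracts no divisor, and $K_{Y'}=\beta^*K_Y=2E_0+\phi'^*A$. So $Y'$ is Gorenstein and terminal, as $Y$ is. By construction $E_0$ is a section. It is $\phi'$-ample because $Y'\to X\times\Sigma_e$ is finite and $E_0\sim\beta^*\pi^*K-\phi'^*A$.
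\end{proof}

\begin{lem}\label{lem:flat}
The morphism $\phi'$ is flat. Every fiber $C$ is an integral curve of arithmetic genus $2$, the point $x=C\cap E_0$ is a smooth point of $C$, and $\omega_C\cong\O_C(2x)$.
\end{lem}

\begin{proof}
On the scheme-theoretic fiber $C$, the ample divisor $E_0$ cuts out the single reduced point $x$. Each component of $C$ has positive dimension, so each is a curve through $x$. The ring $\O_{C,x}$ has dimension one and principal maximal ideal, so it is regular. Thus $C$ is irreducible and generically reduced.

Since $Y'$ is Cohen--Macaulay, $\Sigma_e$ is smooth and all fibers are curves, $\phi'$ is flat with Cohen--Macaulay fibers \cite[Theorem~23.1]{matsumura}. So $C$ is reduced and $p_a(C)=2$. Adjunction gives $\omega_C=\O_C(K_{Y'})=\O_C(2x)$.
\end{proof}

\begin{prop}\label{prop:cover}
We have $\phi'_*\O_{Y'}(2E_0)\cong\O\oplus\O(-2L)$. Over $\Sigma_e$, the pair $(Y',E_0)$ is isomorphic to one of the double covers of Section~2 with its divisor $E_0$.
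\end{prop}

\begin{proof}
For each fiber $C$ we have $h^0(\O_C(2x))=h^0(\omega_C)=2$, and $h^0(\O_C(x))=1$ since $C\not\cong\PP^1$. So $H^0(\O_C(2x))$ is spanned by $1$ and a function with a double pole at $x$, and it defines a finite morphism $C\to\PP^1$ of degree $2$. By Grauert's theorem, $\E=\phi'_*\O_{Y'}(2E_0)$ is locally free and commutes with base change. The section $1$ and restriction to $E_0$ therefore give an exact sequence
\begin{equation}\label{eq:extension}
0\to\O\to\E\to\O(-2L)\to0,
\end{equation}
and we obtain a finite morphism $\psi\colon Y'\to P=\PP(\E)$ of degree $2$. It is flat, again because $Y'$ is Cohen--Macaulay. Let $E$ be the section of $\tau\colon P\to\Sigma_e$ defined by \eqref{eq:extension}. Then $\psi^*E=2E_0$ and $E|_E=-2L$.

The branch divisor of $\psi$ contains $E$, and it is smooth along $E$ because $Y'$ is smooth along $E_0$. So it has the form $E+T$ with $T\cap E=\emptyset$. The divisor $T$ has degree $5$ on the fibers of $\tau$ and is trivial on $E$. Hence $T\sim5E+10\tau^*L$.

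On each fiber of the affine line bundle $P\setminus E$, take the barycenter of the five points of $T$. If $T$ has local equation $y^5+c_1y^4+\dots+c_5=0$, this is the point $y=-c_1/5$. We get a section of $\tau$ disjoint from $E$, so \eqref{eq:extension} splits. Finally, $\mathrm{Pic}(P)$ is torsion free, so the double cover is determined by its branch divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Lemma~\ref{lem:lift}, $Y'$ has isolated singularities. Proposition~\ref{prop:cover} and Lemma~\ref{lem:range}~(a) give $10a\ge9e$. With \eqref{eq:numbers}, this shows that $(e,a)$ is admissible. Then $k\ge1$ by \eqref{eq:ample}, so $\Sigma\cong\Sigma_e$ and $Y'=Y$.

Now (a) follows from \eqref{eq:numbers}, and (b) from Lemma~\ref{lem:flat}. Proposition~\ref{prop:cover} gives (d) and the first formula in (c). The second formula follows from the projection formula, since
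\[K_Y-\phi^*K_\Sigma=2E_0+\phi^*(A-K_\Sigma)=2E_0+3\phi^*L.\]
The morphism $\pi$ is defined by a multiple of $M+E_0$, so it is the contraction of Proposition~\ref{prop:contraction}. If $X$ is smooth, then so are $Y$ and $T$, and Lemma~\ref{lem:range}~(a) gives $a\ge e$ or $10a=9e$.
\end{proof}

\end{document}
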